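\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}{Claim}
\newcommand{\eps}{\varepsilon}

\title{The Smallest Ramsey Number of a Graph\\ without Isolated Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a graph $G$, let $r(G)$ be the least $N$ for which every red/blue colouring of the edges of $K_N$ has a monochromatic copy of $G$. How small can $r(G)$ be if $G$ has $n$ vertices, none of them isolated? In 1976 Burr and Erd\H{o}s placed the answer between $n+\log_2 n-O(\log\log n)$ and $n+O(\sqrt n)$, and conjectured that the lower bound is essentially correct. We prove their conjecture by showing that the minimum equals
$$n+\lceil \log_2 n-\log_2\log_2 n+o(1)\rceil-1.$$
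This gives its exact value for almost all $n$. For any fixed number of colours we determine the corresponding minimum up to an additive $O(\log n)$.
\end{abstract}

\section{Introduction}

By Ramsey's theorem \cite{ramsey}, for every graph $G$ there is an $N$ such that, however the edges of $K_N$ are coloured red and blue, one of the colours contains a copy of $G$. The least such $N$ is the \emph{Ramsey number} $r(G)$.

A basic question is how large and how small $r(G)$ can be when $G$ has $n$ vertices. The maximum is attained by the complete graph and is exponential in $n$ \cite{erdos,es}. For the minimum one has to forbid isolated vertices, which pad a graph without making it harder to find. The study of such minima was initiated by Burr and Erd\H{o}s \cite{be} in 1976. They solved the problem for connected graphs, where the answer is $\lfloor (4n-1)/3\rfloor$. Disconnected graphs can do much better. Let $f(n)$ denote the minimum of $r(G)$ over all $n$-vertex graphs $G$ without isolated vertices. All our logarithms are in base two.

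\begin{thm}[\cite{be}]\label{thm:be}
We have $\;n+\log n-O(\log\log n)\le f(n)\le n+O(\sqrt n)$.
\end{thm}

Since $r(G)\ge n$ trivially, the quantity of interest is $f(n)-n$, and for it these bounds are exponentially far apart. Burr and Erd\H{o}s conjectured that the lower bound is essentially the truth. We know of no later improvement to Theorem~\ref{thm:be}. Our main result proves the conjecture in a precise form.

\begin{thm}\label{thm:main}
As $n\to\infty$,
$$f(n)=n+\lceil \log n-\log\log n+o(1)\rceil-1.$$
Moreover, if $t$ is a positive integer and $(t+\sqrt t)2^{t-1}\le n\le (t-17)2^t$, then $f(n)=n+t-1$.
\end{thm}

The ranges in the second statement contain all integers outside a set of density zero. For the remaining large $n$, the first statement leaves at most two consecutive candidates for $f(n)$.

The shape of the answer comes from the Ramsey theory of multiple copies. Burr, Erd\H{o}s and Spencer \cite{bes} showed that if $H$ is a fixed graph without isolated vertices and $G$ is a disjoint union of many copies of $H$, then $r(G)$ is within a constant of $2|G|-\alpha(G)$. Buci\'c and Sudakov \cite{bs} proved that $2^{O(|H|)}$ copies are enough for this constant to stabilise. If $G$ is a disjoint union of $t$ stars on $n$ vertices in total, then $2|G|-\alpha(G)=n+t$, so we would like such a formula to hold with as few stars as possible. Stars of equal size cannot beat the upper bound of Theorem~\ref{thm:be}, as we explain in Section~\ref{sec:two}. The natural candidates, already suggested in \cite{be}, have stars whose sizes roughly halve at each step. We determine the Ramsey numbers of such forests exactly. For unions of two stars see Grossman \cite{grossman}.

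\begin{thm}\label{thm:stars}
Let $F$ be the disjoint union of the stars $K_{1,k_1},\dots,K_{1,k_t}$. Suppose that
\begin{enumerate}[label=(\roman*)]
\item\label{c:lower} $k_t\ge t/4$, and $k_i\ge \frac32k_{i+1}$ for all $i<t$;
\item\label{c:upper} $k_i\le \sum_{j>i}k_j+i-14$ for all $i\le t$.
\end{enumerate}
Then $r(F)=|F|+t-1$.
\end{thm}

Our second result concerns $q$ colours. Let $f_q(n)$ be the smallest $q$-colour Ramsey number of an $n$-vertex graph without isolated vertices. For $q\ge 3$ there is a new obstruction, since every colour may miss many vertices altogether. Call a family of subsets of $[q]$ \emph{intersecting} if any two of its members, equal or not, have a common element. A \emph{fractional matching} of the family is a choice of non-negative weights on its members such that, for each $c\in[q]$, the members containing $c$ have total weight at most $1$. Let $\rho_q$ be the largest total weight of a fractional matching of an intersecting family on $[q]$. This constant is well studied in connection with covering pairs by few sets \cite{furedi,mills}. For example $\rho_2=1$, $\rho_3=3/2$ and $\rho_q=(1+o(1))\sqrt q$.

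\begin{thm}\label{thm:multi}
For every fixed $q\ge2$ we have $f_q(n)=\rho_q n+O(\log n)$.
\end{thm}

One step in the proof of Theorem~\ref{thm:stars} resembles the absorption approach of Buci\'c and Sudakov \cite{bs}. Their local absorber hides one tile among the vertices of other tiles. When suitable outside vertices arrive, they replace the vertices of the hidden tile, which is thereby set free. We hide a small star among the leaves of a much larger one. If this is impossible, then those leaves form a large, nearly monochromatic set, and as in \cite{bs} we use such a set to tile in the opposite colour with no waste. We combine this with a halving argument of the kind used by Erd\H{o}s, Faudree, Gy\'arf\'as and Schelp \cite{efgs} to find small monochromatic dominating sets. A related switching of vertices appears in the work of Gir\~ao and Janzer \cite{gj} on monochromatic tilings. The only external result we need is Hall's theorem.

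\section{Preliminaries}

A \emph{star forest} is a disjoint union of stars $K_{1,k_1},\dots,K_{1,k_t}$ with all $k_i\ge1$. In a star with one edge we designate either end as the centre. For $I\subseteq[t]$ we write $k(I)=\sum_{i\in I}k_i$. Our first lemma records two standard facts, which explain why we work with star forests and why we want few stars.

\begin{lem}\label{lem:basic}
Every graph without isolated vertices has a spanning star forest. If $F$ is a star forest with $n$ vertices and $t$ stars, then $r(F)\ge n+t-1$.
\end{lem}

\begin{proof}
In an edge-minimal spanning subgraph without isolated vertices, every edge has an end of degree one. Hence all its components are stars.

For the second part, colour a $K_{n-1}$ inside $K_{n+t-2}$ blue and all other edges red. Only $n-1$ vertices meet a blue edge, so there is no blue $F$. Every red edge meets one of the other $t-1$ vertices, so there are no $t$ disjoint red edges and no red $F$.
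\end{proof}

We will embed a star forest one star at a time. The best centre for the next star may already be in use as a leaf. For this reason we commit only to the centres, and keep some surplus in Hall's condition so that the leaves can be reassigned later.

Fix a star forest $F$ as above and a graph $G$. A sequence $u_1,\dots,u_j$ of distinct vertices of $G$, where $0\le j\le t$, is a \emph{frame} if
\begin{equation}\label{eq:frame}
\Big|\bigcup_{h\in I}N(u_h)\setminus\{u_1,\dots,u_j\}\Big|\ge k(I)+t-j
\qquad\text{for all non-empty } I\subseteq[j].
\end{equation}
The empty sequence is always a frame. Given a frame, Hall's theorem, applied with $k_h$ clones of each $u_h$, gives pairwise disjoint sets $L_h\subseteq N(u_h)\setminus\{u_1,\dots,u_j\}$ with $|L_h|=k_h$. We call them \emph{leaf sets}. The vertices that lie neither in the frame nor in a leaf set form the \emph{leftover}. In particular, a frame of length $t$ yields a copy of $F$.

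The next lemma gives two ways of extending a frame. Throughout the paper we write
$$m_i=k_i+t-i+1.$$

\begin{lem}\label{lem:extend}
Let $1\le i\le t$ and let $u_1,\dots,u_{i-1}$ be a frame with leaf sets $L_1,\dots,L_{i-1}$ and leftover $X$. Let $z$ be a vertex outside the frame, and suppose that one of the following holds.
\begin{enumerate}[label=\alph*)]
\item\label{e:direct} $z$ has at least $m_i$ neighbours in $X$.
\item\label{e:absorb} For some $b<i$, the vertex $z$ has at least $m_i$ neighbours in $L_b$, and $u_b$ has at least $m_i$ neighbours in $X$.
\end{enumerate}
Then $u_1,\dots,u_{i-1},z$ is a frame.
\end{lem}

Part \ref{e:absorb} is our local absorber. The star at $u_b$ takes in vertices of $X$ and releases some of its own leaves to a new star at $z$.

\begin{proof}
Put $u_i=z$. It suffices to show that for every non-empty $I\subseteq[i]$, the set $\bigcup_{h\in I}N(u_h)$ has at least $k(I)+t-i+1$ vertices outside $\{u_1,\dots,u_{i-1}\}$, because discarding $z$ then gives \eqref{eq:frame}. If $i\notin I$, this holds since we started from a frame.

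Let $I=J\cup\{i\}$ with $J\subseteq[i-1]$. The leaf sets $L_h$ with $h\in J$ contribute $k(J)$ vertices, so we need $m_i$ more. In case \ref{e:direct} we find them in $N(z)\cap X$. In case \ref{e:absorb} we find them in $N(z)\cap L_b$ if $b\notin J$, and in $N(u_b)\cap X$ if $b\in J$.
\end{proof}

\section{A tiling lemma}

In this section we deal with the situation in which no absorber is available. There will then be a set $Y$ to which nearly all vertices are almost completely joined in the opposite colour. The following lemma turns this into a \emph{spanning} star forest. It plays the part that the tiling lemma of \cite{bs} plays there. Note that $Y$ may have only logarithmic size, and that nothing is assumed about edges which miss $Y$.

\begin{lem}\label{lem:tiling}
Let $F$ be an $n$-vertex star forest with stars $K_{1,k_1},\dots,K_{1,k_t}$, where
\begin{equation}\label{eq:decay}
k_1\ge n/4,\qquad k_{s+1}\ge n/30^{s}\ \text{ for } 1\le s<t,\qquad n<30^t.
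\end{equation}
Let $G$ be an $n$-vertex graph, let $d\ge t$ and let $Y\subseteq V(G)$ have size at least $35d$. If every vertex of $G$ is adjacent to all but at most $d$ vertices of $Y$, then $G$ contains $F$.
\end{lem}

\begin{proof}
We count each vertex as one of its own non-neighbours. There are at most $dn$ non-adjacent pairs in $V(G)\times Y$, so at most $4d$ vertices of $Y$ have more than $n/4$ non-neighbours. Let $Y'$ consist of the other vertices of $Y$, so that $|Y'|\ge31d$.

We choose distinct centres $u_1,\dots,u_t\in Y'$ in turn. Let $U_s$ be the set of vertices adjacent to none of $u_1,\dots,u_s$, with $U_0=V(G)$. When we choose $u_s$, at least $30d$ vertices of $Y'$ are unused, and they form at most $d|U_{s-1}|$ non-adjacent pairs with $U_{s-1}$. So we may choose $u_s$ with $|U_s|\le|U_{s-1}|/30$. Thus $|U_s|\le n/30^s$ for all $s$.

The set $Z=V(G)\setminus\{u_1,\dots,u_t\}$ has exactly $k([t])$ vertices. By Hall's theorem it is enough to check that, for each non-empty $I\subseteq[t]$, at most $k([t]\setminus I)$ vertices of $Z$ have no neighbour in $\{u_i:i\in I\}$.

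If $I=[t]$, there are no such vertices, since $|U_t|<1$. Otherwise let $s+1$ be the least index not in $I$. If $s=0$, there are at most $n/4\le k_1$ such vertices, since $I$ is non-empty and all centres lie in $Y'$. If $s\ge1$, then $[s]\subseteq I$, and there are at most $|U_s|\le n/30^s\le k_{s+1}$ of them. In both cases the number is at most $k_{s+1}\le k([t]\setminus I)$, as required.
\end{proof}

\section{Ramsey numbers of star forests}

We now prove the results stated in the introduction. Theorem~\ref{thm:multi} comes first, as it needs only the first way of extending a frame.

\subsection{Many colours}\label{sec:multi}

The plan is to grow a frame in every colour until all of them are stuck, and then to read off an intersecting family from the leftovers.

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
We start with the upper bound. Let $\eps=1/(q2^q)\le 1/8$ and define an $n$-vertex star forest $F$ as follows. Let $n_i$ be the number of vertices still to be allocated when we form the $i$-th star, so that $n_1=n\ge2$. If $n_i\le3$, set $k_i=n_i-1$ and stop. Otherwise set $k_i=\lceil\eps n_i\rceil$ and $n_{i+1}=n_i-k_i-1$, which is at least $2$. The resulting forest has $t=O(\log n)$ stars, and for every $i$
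\begin{equation}\label{eq:mi}
m_i\le k_i+t\le \eps n_i+t+2.
\end{equation}

Consider a $q$-colouring of $K_N$ with no monochromatic $F$. For each colour $c$ take a longest frame in that colour. Its length is $i_c-1$ for some $i_c\le t$. Choose leaf sets for it, let $X_c$ be the leftover, and write $m(c)=m_{i_c}$. Exactly $n-n_{i_c}$ vertices lie outside $X_c$. Let $W$ be the set of vertices that belong to none of the $q$ frames, so $|W|\ge N-qt$. By Lemma~\ref{lem:extend}\,\ref{e:direct},
\begin{equation}\label{eq:stuck}
\text{every vertex of $W$ has fewer than $m(c)$ neighbours of colour $c$ in $X_c$.}
\end{equation}

Give each $v\in W$ the label $\{c: v\notin X_c\}$, and let $W_S$ denote the set of vertices whose current label is $S$. We go once through the sets $S\subseteq[q]$ in order of increasing size. If, when we reach $S$, some $c\notin S$ satisfies $|W_S|\le qm(c)$, we pick one such $c$ and add it to the labels of all vertices of $W_S$. The set $W_S$ does not change after $S$ has been treated, and labels only grow. So at the end,
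\begin{equation}\label{eq:labels}
\text{if $W_S\ne\emptyset$ and $c\notin S$, then $W_S\subseteq X_c$ and $|W_S|>qm(c)$.}
\end{equation}
A colour $c$ was added to at most $2^q\cdot qm(c)=m(c)/\eps$ labels. By \eqref{eq:mi}, the number of vertices whose final label contains $c$ is therefore at most
$$n-n_{i_c}+m(c)/\eps\le n+(t+2)/\eps=:M.$$

We claim that the final labels form an intersecting family. Suppose that $W_S$ and $W_{S'}$ are non-empty and $S\cap S'=\emptyset$, where possibly $S=S'=\emptyset$. Pick $v\in W_S$ and $w\in W_{S'}$ independently and uniformly at random. Each colour $c$ is missing from $S$ or from $S'$, say from $S$. By \eqref{eq:stuck} applied to $w$, and by \eqref{eq:labels}, the probability that $v=w$ or that $vw$ has colour $c$ is at most $m(c)/|W_S|<1/q$. But one of these $q$ events must occur, which is a contradiction.

The weights $|W_S|/M$ thus form a fractional matching of an intersecting family. Hence $N\le \rho_qM+qt=\rho_qn+O(\log n)$, which proves the upper bound.

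The lower bound comes from a familiar construction, see for example \cite{efggrs,efgs}. Take an intersecting family with a fractional matching $(w_S)$ of total weight $\rho_q$. Create $\lfloor w_S(n-1)\rfloor$ vertices with label $S$ for each member $S$, and give each edge a colour that lies in the labels of both its ends. Every colour meets at most $n-1$ vertices, so no colour contains an $n$-vertex graph without isolated vertices. Therefore $f_q(n)>\rho_q(n-1)-2^q$.
\end{proof}

\subsection{Two colours}\label{sec:two}

We first make the lower bound of Theorem~\ref{thm:be} more precise. The colourings involved are the classical ones that Burr and Erd\H{o}s \cite{be} also used. What we need is a count with the correct leading constant.

\begin{prop}\label{prop:lb}
If $t\ge1$ is an integer and $f(n)\le n+t-1$, then $n<(t+\sqrt t)2^t$.
\end{prop}

\begin{proof}
Let $N=n+t-1$. By Lemma~\ref{lem:basic} there is an $n$-vertex star forest $F$ with $r(F)\le N$, and it has $p\le t$ stars, say $K_{1,k_1},\dots,K_{1,k_p}$.

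For $0\le a\le N$, split the vertices of $K_N$ into a set $A$ of size $a$ and its complement. Colour the edges inside the two parts blue and the edges between them red. This colouring contains a monochromatic $F$. If that copy has $\sigma$ vertices in $A$, then $\sigma\le a\le\sigma+t-1$, because it misses only $t-1$ vertices.

If the copy is blue, let $I$ index the stars inside $A$, so that $\sigma=k(I)+|I|$. If it is red, let $I$ index the stars whose leaves are in $A$. The other stars have only their centres in $A$, so $\sigma=k(I)+p-|I|$. Thus each $I\subseteq[p]$ accounts for two intervals of $t$ values of $a$, one a translate of the other by $p-2|I|$. Their union has at most $t+\big|p-2|I|\big|$ elements. The average of $(p-2|I|)^2$ over all $I$ is $p$, so by the Cauchy--Schwarz inequality
$$n<N+1\le\sum_{I\subseteq[p]}\Big(t+\big|p-2|I|\big|\Big)\le(t+\sqrt p)2^p\le(t+\sqrt t)2^t,$$
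as claimed.
\end{proof}

If the stars of $F$ all have the same size, then $\sigma$ takes at most $2(p+1)$ values, and the same argument gives $n<2t(t+1)$. This is why multiple copies of one star cannot improve on the order $\sqrt n$.

We turn to Theorem~\ref{thm:stars}. Given a colouring with no monochromatic $F$, we argue as follows.
\begin{itemize}
\item We check that the tiling lemma applies to $F$. See Claim~\ref{cl:decay}.
\item We take a longest red frame. Every vertex outside it has few red neighbours in the leftover. This alone is not enough, because the frame may have $t-1$ vertices, and that is all the room we have to spare.
\item Using the absorber and the tiling lemma, we reduce the number of exceptional vertices from $t-1$ to $12$. See Claim~\ref{cl:stuck}.
\item We do the same in blue, and reach a contradiction by counting the edges between the two leftovers.
\end{itemize}

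\begin{proof}[Proof of Theorem~\ref{thm:stars}]
Let $n=|F|$ and $N=n+t-1$. Lemma~\ref{lem:basic} gives $r(F)\ge N$. For $0\le i\le t$ write $T_i=\sum_{j>i}k_j$.

\begin{claim}\label{cl:decay}
The forest $F$ satisfies \eqref{eq:decay}.
\end{claim}

\begin{proof}
Condition \ref{c:upper} with $i=t$ gives $k_t\le t-14$, so $t\ge15$. By \ref{c:lower} we have $k_1\ge(3/2)^{14}t/4\ge t$, and summing a geometric series gives $T_i\le3k_{i+1}$ for $0\le i<t$. Hence $n=t+T_0\le4k_1$. For $1\le i<t$, the two conditions give
$$k_i\le T_i+t\le 3k_{i+1}+4k_t\le7k_{i+1}.$$
It follows that $k_{s+1}\ge n/(4\cdot7^s)\ge n/30^s$ for $1\le s<t$. Finally, $n\le4\cdot7^{t-1}k_t\le4t\cdot7^{t-1}<30^t$.
\end{proof}

Suppose that some red/blue colouring of $K_N$ has no monochromatic $F$.

\begin{claim}\label{cl:stuck}
For each of the two colours there are an index $i\in[t]$ and a set $X$ with $|X|\ge2m_i+12$, such that all but at most $12$ vertices of $K_N$ have fewer than $m_i$ neighbours of that colour in $X$.
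\end{claim}

\begin{proof}
By symmetry we may take the colour to be red. Let $u_1,\dots,u_{i-1}$ be a longest red frame. There is no red $F$, so $i\le t$. Let $L_1,\dots,L_{i-1}$ be leaf sets and let $X$ be the leftover. By \ref{c:upper},
$$|X|=t-1+\sum_{j\ge i}(k_j+1)=k_i+T_i+2t-i\ge2k_i+2t-2i+14=2m_i+12.$$

By Lemma~\ref{lem:extend}\,\ref{e:direct}, every vertex outside the frame has fewer than $m_i$ red neighbours in $X$. We show that the same holds for each $u_b$ with $b\le i-13$, which leaves at most $12$ exceptions.

Suppose that such a vertex $u_b$ has at least $m_i$ red neighbours in $X$. The frame cannot be extended, so by Lemma~\ref{lem:extend}\,\ref{e:absorb} every vertex outside the frame has fewer than $m_i$ red neighbours in $L_b$. Put $d=k_i+t$, so that $d\ge m_i$ and $d\ge t$. Every vertex outside the frame, including those of $L_b$, is then joined in blue to all but at most $d$ vertices of $L_b$. By \ref{c:lower} we have $d\le5k_i$ and
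$$|L_b|=k_b\ge(3/2)^{13}k_i\ge175k_i\ge35d.$$
There are $N-(i-1)\ge n$ vertices outside the frame. Choose $n$ of them, including all of $L_b$, and let $G$ be the blue graph they induce. By Claim~\ref{cl:decay} we may apply Lemma~\ref{lem:tiling} to $G$ with $Y=L_b$. This gives a blue $F$, a contradiction.
\end{proof}

Let $i$ and $X_R$ be given by Claim~\ref{cl:stuck} for red, and let $E_R$ be the set of at most $12$ exceptional vertices. Define $j$, $X_B$ and $E_B$ in the same way for blue. Put $P=X_R\setminus E_B$ and $Q=X_B\setminus E_R$, so that $|P|\ge2m_i$ and $|Q|\ge2m_j$. These two sets may overlap.

We count the pairs $(v,w)\in P\times Q$. For each $w\in Q$ there are at most $m_i$ vertices $v\in P$ such that $v=w$ or $vw$ is red. For each $v\in P$ there are fewer than $m_j$ vertices $w\in Q$ such that $vw$ is blue. Every pair is of one of these two kinds, so
$$|P||Q|<m_i|Q|+m_j|P|\le|P||Q|.$$
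This contradiction shows that $r(F)\le N$.
\end{proof}

To deduce Theorem~\ref{thm:main} we need a forest of this type with a prescribed number of vertices.

\begin{prop}\label{prop:ub}
If $t\ge40$ is an integer and $(t-18)2^{t-1}<n\le(t-17)2^t$, then $f(n)\le n+t-1$.
\end{prop}

\begin{proof}
Let $\lambda=(n-2t)/(2^t-1)$. The bounds on $n$ give $\lambda\le t-17$ and $\lambda\ge(t-18)/2-1\ge t/4\ge10$. Define
$$T_i=\lfloor\lambda(2^{t-i}-1)\rfloor+t-i\quad(0\le i\le t),\qquad k_i=T_{i-1}-T_i\quad(1\le i\le t).$$
Since $T_t=0$ we have $T_i=\sum_{j>i}k_j$. Since $T_0=n-t$, the stars $K_{1,k_1},\dots,K_{1,k_t}$ have $n$ vertices in total.

We have $\lambda2^{t-i}<k_i<\lambda2^{t-i}+2$ for every $i$. Thus $k_t>\lambda\ge t/4$, and for $i<t$
$$\tfrac32k_{i+1}<\tfrac34\lambda2^{t-i}+3\le\lambda2^{t-i}<k_i.$$
This verifies \ref{c:lower}. For \ref{c:upper},
\begin{align*}
k_i-T_i=T_{i-1}-2T_i&<\big(\lambda(2^{t-i+1}-1)+t-i+1\big)-2\big(\lambda(2^{t-i}-1)-1+t-i\big)\\
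&=\lambda+3-t+i\le i-14.
\end{align*}
By Theorem~\ref{thm:stars}, this forest has Ramsey number $n+t-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that $(t+\sqrt t)2^{t-1}\le n\le(t-17)2^t$. Then $t-\sqrt t\ge34$, so $t\ge40$, and Proposition~\ref{prop:ub} gives $f(n)\le n+t-1$. Proposition~\ref{prop:lb}, applied with $t-1$ in place of $t$, rules out $f(n)\le n+t-2$. Hence $f(n)=n+t-1$.

Now let $n$ be any large integer and put $t=f(n)-n+1\ge1$. Let $t^*$ be the least integer with $n\le(t^*-17)2^{t^*}$. Proposition~\ref{prop:ub} shows that $t\le t^*$. The minimality of $t^*$ and Proposition~\ref{prop:lb} then give
$$(t-18)2^{t-1}<n<(t+\sqrt t)2^t.$$
In particular $t=(1+o(1))\log n$, so both $\log(t-18)$ and $\log(t+\sqrt t)$ equal $\log\log n+o(1)$. Taking logarithms, we obtain
$$t-1-o(1)<\log n-\log\log n<t+o(1).$$
That is, $t=\lceil\log n-\log\log n+o(1)\rceil$.
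\end{proof}

\section{Concluding remarks}

We have shown that the lower bound of Burr and Erd\H{o}s for $f(n)$ is essentially sharp, and that $f(n)-n$ passes from $t-1$ to $t$ between $n=(t-17)2^t$ and $n=(t+\sqrt t)2^t$. We did not try to optimise the constant $17$. It would be interesting to know whether the term $\sqrt t$ can also be replaced by a constant. It arises only from the shift between the red and the blue intervals in Proposition~\ref{prop:lb}.

Very little is gained by allowing different graphs in the two colours. Suppose that $G$ and $H$ both have $n$ vertices, none isolated, and that every colouring of $K_{n+t-1}$ has a red $G$ or a blue $H$. By the colouring in Lemma~\ref{lem:basic} and its reverse, their spanning star forests have at most $t$ stars each. In the proof of Proposition~\ref{prop:lb} there are then at most $2^{t+1}$ intervals of $t$ values, so $n<t2^{t+1}$. For large $n$ this is less than $(t-15)2^{t+2}$, and Proposition~\ref{prop:ub} gives $f(n)\le n+t+1$. So the asymmetric minimum lies between $f(n)-2$ and $f(n)$.

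For $q\ge3$ colours we do not know whether the error term in Theorem~\ref{thm:multi} can be replaced by $O(1)$. Theorem~\ref{thm:main} shows that for $q=2$ it cannot. Another natural direction is to find the smallest Ramsey number of an $n$-vertex graph of minimum degree at least $\delta$. The problem treated here is the case $\delta=1$.

\end{document}
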